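# Minimum ranks and a short proof that Hoeffding's R characterises independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weihs, Drton and Meinshausen proved that the multivariate Hoeffding coefficient $R(X,Y)$ vanishes exactly when the random vectors $X$ and $Y$ are independent, with no assumption on their law. We deduce this from one change of variables: for every law, $R$ is a Lebesgue integral formed from the minimum ranks of the coordinates. The proof uses no estimates and does not distinguish atoms from continuity points. We also prove a quantitative version, with the best possible constant in the bivariate case, and give short derivations of the accompanying consistency and null limit results for symmetric rank covariances.

## 1. The theorem, earlier work, and what is new

Let $Z=(X,Y)$ be a random vector in $\mathbb R^r\times\mathbb R^s$, and put $d=r+s$. Let $\lambda$ be the product of the laws of the $d$ coordinates $Z_1,\dots,Z_d$. Define
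$$
\Delta(x,y)=F_{XY}(x,y)-F_X(x)F_Y(y),\qquad R(X,Y)=\int_{\mathbb R^d}\Delta^2\,d\lambda .
$$

**Theorem 1** (Weihs, Drton and Meinshausen [11]). *For all $r,s\ge1$ and every law of $(X,Y)$, we have $R(X,Y)\ge0$, with equality if and only if $X$ and $Y$ are independent.*

This is Theorem 2.3 in the arXiv version of [11], whose numbering we follow, and Theorem 2 in the journal version. It is the one theorem that [11] proves in full, and their universally consistent family of dependence measures rests on it.

**Earlier work.** The bivariate statement is attributed in [4, 5] to Blum, Kiefer and Rosenblatt [2, p. 490]. For continuous margins, the theorem follows at once from the probability integral transform and the continuity of copulas. The difficulty is to allow arbitrary margins.

That generality matters. The two 2026 proofs of the Bergsma–Dassios conjecture on the sign covariance $\tau^*$ reduce it to the bivariate case of Theorem 1, through the inequalities $\tau^*\ge2R$ of Grünewald and Huang [6] and $\tau^*\ge\frac83R$ of Bergsma and Dassios [1]. The latter paper cites [11] for this step.

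The only earlier proof in full generality that I know is in [11, Appendix B.1]. It starts from a point where $\Delta\neq0$ and has four steps:

1. Move each coordinate to the left end of a flat stretch of its margin, and show by contradiction that $F_{XY}$, $F_X$ and $F_Y$ are unchanged.
2. Separate the coordinates that now sit at atoms from the others.
3. Show, by a second contradiction, that the three functions are left-continuous in the other coordinates.
4. Use an $\varepsilon$–$\delta$ argument to build a product of intervals and singletons, of positive measure, on which $\Delta\ne0$.

**What is new.**

- Section 2 replaces all four steps by the identity (1). Beyond basic measure theory it uses only three classical facts about quantile functions, whose proofs are included.
- Section 3 proves $R\ge\frac{2}{(d+2)!}\|\Delta\|_\infty^{d+2}$ for every law, and shows that the constant is optimal for $d=2$. I have not seen this inequality elsewhere.

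Sections 4 and 5 rederive the consistency and null limit results of [11] for symmetric rank covariances, with credit for known ingredients. Section 2 is complete on its own, and no result of [11] is used anywhere. The algorithms of [11] are not discussed.

## 2. Proof of Theorem 1

For a real random variable $T$, put
$$
G(t)=P(T<t),\qquad Q(u)=\sup\{t\in\mathbb R: G(t)\le u\}\quad(0\le u\le1).
$$
Note the strict inequality in the definition of $G$. The function $Q$ is nondecreasing, and it is finite on $(0,1)$. Let $U$ be uniform on $(0,1)$.

**(a)** *$t\le Q(u)$ if and only if $G(t)\le u$.* This holds because $G$ is nondecreasing and left-continuous.

**(b)** *$Q(U)$ has the law of $T$.* By (a), $P(Q(U)<t)=P(U<G(t))=G(t)$.

**(c)** *Almost surely, $G(T)<1$ and $Q(G(T))=T$.* By (b) we may take $T=Q(U)$. Then (a) gives $G(T)\le U<1$ and $T\le Q(G(T))\le Q(U)=T$.

**Proof of Theorem 1.** Clearly $R\ge0$, and independence gives $R=0$.

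For the converse, let $G_i,Q_i$ be the functions belonging to $Z_i$, and put
$$
Z'=(X',Y')=\bigl(G_1(Z_1),\dots,G_d(Z_d)\bigr),\qquad \Delta'=F_{X'Y'}-F_{X'}F_{Y'} .
$$
By (a), the events $\{Z_i\le Q_i(u_i)\}$ and $\{Z_i'\le u_i\}$ coincide. Together with (b), this gives
$$
R(X,Y)=\int_{(0,1)^d}\Delta\bigl(Q_1(u_1),\dots,Q_d(u_d)\bigr)^2\,du=\int_{(0,1)^d}\Delta'(u)^2\,du . \tag{1}
$$
If $R=0$, then $\Delta'$ vanishes Lebesgue-almost everywhere in the cube. Being right-continuous, it vanishes on all of $[0,1)^d$. By (c), $Z'$ takes its values in $[0,1)^d$ almost surely, so $X'$ and $Y'$ are independent. By (c) again, $X$ is almost surely a Borel function of $X'$, and $Y$ of $Y'$. Hence $X$ and $Y$ are independent. ∎

**Why the difficulty disappears.** Distribution functions are continuous from the right, but $\lambda$ may have no mass just to the right of a given point. This is why [11] has to work from the left. In (1) the integrating measure is Lebesgue measure, which has mass just to the right of every point of $[0,1)^d$.

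The choice of transform matters. The variable $G(T)$ is the population version of the rank that gives tied observations their minimum rank. (One-sided ranks also handle ties in Chatterjee's coefficient [3].) With the usual transform $F_T(T)$, identity (1) is false. For example, let $X=Y$ be Bernoulli with $P(X=0)=p$, so that $R=p^4(1-p)^2$. Minimum ranks give $\Delta'=p(1-p)\mathbf 1_{[0,p)^2}$, in agreement with (1). The usual transform would give $p(1-p)\mathbf 1_{[p,1)^2}$.

## 3. A quantitative version

**Theorem 2.** *For every law of $(X,Y)$,*
$$
R(X,Y)\ \ge\ \frac{2}{(d+2)!}\,\sup_{z\in\mathbb R^d}|\Delta(z)|^{d+2}.
$$
*For $r=s=1$, the constant $1/12$ is best possible.*

**Proof.** Fix $z=(x,y)$ with $\delta=|\Delta(z)|>0$, and put $a_i=P(Z_i\le z_i)$. Both $F_{XY}(x,y)$ and $F_X(x)F_Y(y)$ lie in $[0,a_i]$, so $a_i\ge\delta$.

Take $t$ in the simplex $S=\{t:\ t_i>0,\ \sum_i t_i<\delta\}$. Then $a-t\in(0,1)^d$, and we put $w_i=Q_i(a_i-t_i)$.

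By (a), $P(Z_i<w_i)\le a_i-t_i<P(Z_i\le z_i)$, so $w_i\le z_i$. By (b) and the monotonicity of $Q_i$, we have $P(Z_i\le w_i)\ge a_i-t_i$. Thus
$$
P(w_i<Z_i\le z_i)\le t_i .
$$
The distribution functions $F_{XY}$ and $F_XF_Y$ have the same one-dimensional margins. By the union bound, each decreases by an amount in $[0,\sum_i t_i]$ when $z$ is replaced by $w$. Hence $|\Delta(w)|\ge\delta-\sum_i t_i$. The first equality in (1) now gives
$$
R\ge\int_S\Bigl(\delta-\sum_i t_i\Bigr)^2dt
=\int_0^\delta(\delta-v)^2\frac{v^{d-1}}{(d-1)!}\,dv
=\frac{2\,\delta^{d+2}}{(d+2)!}.
$$

For sharpness, fix $0<a<1$ and let $(X,Y)$ be

- uniform on $[0,a]^2$, with probability $a^2$;
- uniform on the segment from $(0,a)$ to $(a,0)$, with probability $a(1-a)$;
- equal to $(1,1)$, with probability $1-a$.

Each margin is Lebesgue measure on $[0,a]$ plus an atom at $1$. On $[0,a]^2$ we have $\Delta(x,y)=(1-a)(x+y-a)_+$, and $\Delta=0$ when $x\ge1$ or $y\ge1$. Therefore
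$$
\|\Delta\|_\infty=a(1-a),\qquad R=\frac{(1-a)^2a^4}{12},
$$
and $R/\|\Delta\|_\infty^4\to1/12$ as $a\to0$. ∎

This argument does not use (c), and it gives a second proof of Theorem 1.

## 4. The consistent family of symmetric rank covariances

Let $Z^k=(X^k,Y^k)$, $k\ge1$, be independent copies of $Z$, and let $H=\langle(1\,4),(2\,3)\rangle$. A *rank indicator* is a $\{0,1\}$-valued function $I$ of $m$ vectors that depends only on their coordinatewise ranks. For $m\ge4$, put
$$
a_I(w^1,\dots,w^m)=\sum_{\sigma\in H}\operatorname{sign}(\sigma)\,I(w^{\sigma(1)},\dots,w^{\sigma(m)}).
$$
A *symmetric rank covariance* with group $H$ is a positive multiple of
$$
E[a_Ia_J]=E\bigl[a_I(X^1,\dots,X^m)\,a_J(Y^1,\dots,Y^m)\bigr],
$$
where $I$ and $J$ are rank indicators.

For a cut point $(x,y)$, write $b_x(X)=(\mathbf 1[X_i>x_i])_{i\le r}$, define $b_y(Y)$ likewise, and put
$$
p(L,M)=P\bigl(b_x(X)\in L,\ b_y(Y)\in M\bigr).
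$$
Let $L_*=\{0,1\}^r\setminus\{0\}$ and $M_*=\{0,1\}^s\setminus\{0\}$. For $L\subseteq L_*$ and $M\subseteq M_*$, define the block minor
$$
A_{L,M}(x,y)=p(\{0\},\{0\})\,p(L,M)-p(L,\{0\})\,p(\{0\},M).
$$

Finally, fix a map $c:\{1,\dots,d\}\to\{5,\dots,m\}$, and define a random cut point $W=(W_X,W_Y)$ by $W_i=Z_i^{c(i)}$. The laws of these cut points are the integrating measures of [11, Definition 4.4]. If $c$ is injective, then $E\Delta(W)^2=R$. If $c$ is constant, then $E\Delta(W)^2$ is Hoeffding's coefficient $D=\int\Delta^2\,dF_{XY}$ [7].

**Corollary 3** (cf. [11, Propositions 4.5 and 4.6]).

1. *Each $E\,A_{L,M}(W)^2$ is a symmetric rank covariance. In particular, so are $D$ and $R$.*
2. *Suppose that $L_1\times M_1,\dots,L_k\times M_k$ partition $L_*\times M_*$, and put $\mu=\sum_jE\,A_{L_j,M_j}(W)^2$. Then $\mu\ge D/k$ for constant $c$, and $\mu\ge R/k$ for injective $c$. In the latter case, $\mu=0$ if and only if $X$ and $Y$ are independent.*

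**Proof.** For $j\le4$, put $e_j=\mathbf 1[b_{W_X}(X^j)=0]$ and $f_j=\mathbf 1[b_{W_X}(X^j)\in L]$. Then $I=e_1e_2f_3f_4$ is a rank indicator, and
$$
a_I=(e_1f_4-e_4f_1)(e_2f_3-e_3f_2). \tag{2}
$$
Define $e'_j,f'_j,J$ in the same way from $Y$ and $M$. Expanding the product gives
$$
E\bigl[(e_1f_4-e_4f_1)(e'_1f'_4-e'_4f'_1)\bigm|W\bigr]=2A_{L,M}(W).
$$
Given $W$, the pairs $(Z^1,Z^4)$ and $(Z^2,Z^3)$ are independent and identically distributed. Hence
$$
E\,A_{L,M}(W)^2=\tfrac14E[a_Ia_J]. \tag{3}
$$
This covers $D$ and $R$, because
$$
A_{L_*,M_*}=F_{XY}(1-F_X-F_Y+F_{XY})-(F_Y-F_{XY})(F_X-F_{XY})=\Delta .
$$

For part 2, note that $A_{L,M}$ is the sum of $A_{\{\ell\},\{\ell'\}}$ over $(\ell,\ell')\in L\times M$. So $\sum_jA_{L_j,M_j}=\Delta$, and Cauchy–Schwarz gives $\Delta^2\le k\sum_jA_{L_j,M_j}^2$. This proves both inequalities. Every minor vanishes under independence, so the last assertion follows from Theorem 1. ∎

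A factorisation like (2) is used for bivariate tables in [1], and is implicit in the kernel for $D$ in [10, Example 2.1].

## 5. The null limit law

For a symmetric kernel $\kappa$ of order $m$, write
$$
\kappa_j(z^1,\dots,z^j)=E\,\kappa(z^1,\dots,z^j,Z^{j+1},\dots,Z^m).
$$
We use the standard limit theorem for degenerate U-statistics [9, §5.5.2]. If $\kappa$ is bounded, $\kappa_1\equiv0$, and $\kappa_2$ is not almost surely zero, then its U-statistic $U_n$ satisfies
$$
nU_n\to\sum_j\theta_j(\xi_j^2-1)\quad\text{in distribution}.
$$
Here the $\xi_j$ are independent standard normal variables. The $\theta_j$ are the eigenvalues of the integral operator on $L^2(P_Z)$ with kernel $\binom m2\kappa_2$.

The sign covariance $\tau^*$ is $E[a_Ia_I]$ for $I=\mathbf 1[\max(w^1,w^2)<\min(w^3,w^4)]$. For $D$ and $R$ we use the kernels in (3).

**Proposition 4** (cf. [11, Lemma 5.8 and Proposition 5.9], and [2, 7, 8]). *Let $X$ and $Y$ be independent.*

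1. *Let $I$ and $J$ be invariant under $(1\,2)(3\,4)$, and let $\kappa$ be the symmetrisation of $a_Ia_J$. Put $g_I(x,x')=E\,a_I(x,x',X^3,\dots,X^m)$, and define $g_J$ likewise. Then $\kappa_1\equiv0$ and*
$$
\tbinom m2\,\kappa_2\bigl((x,y),(x',y')\bigr)=4\,g_I(x,x')\,g_J(y,y').
$$
2. *If $r=s=1$ and the margins are continuous, then $nU_D$, $nU_R$ and $nU_{\tau^*}/36$ each converge in distribution to*
$$
\frac1{\pi^4}\sum_{i,j\ge1}\frac{\xi_{ij}^2-1}{i^2j^2}.
$$

**Proof.** For part 1, fix some arguments of $a_Ia_J$ and integrate out the rest. By independence, the two factors can be integrated separately.

Each factor changes sign under $(1\,4)$ and under $(2\,3)$. Its integral is therefore zero unless the fixed positions meet both $\{1,4\}$ and $\{2,3\}$. So $\kappa_1\equiv0$, and only four of the $\binom m2$ pairs of positions contribute to $\kappa_2$.

Each of these pairs is carried to $\{1,2\}$ by an element of $H$, whose sign occurs in both factors and cancels. Moreover, $g_I$ and $g_J$ are symmetric, because $(1\,2)(3\,4)$ fixes $I$ and $J$ and normalises $H$. Thus each of the four pairs contributes $g_Ig_J$.

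For part 2, we may assume that the margins are uniform on $(0,1)$. For $D$ and $R$ we have $f_j=1-e_j$, so (2) becomes $a_I=(e_1-e_4)(e_2-e_3)$. Hence $g_I=g_J=K$, where
$$
K(u,v)=\int_0^1(\mathbf 1[u\le t]-t)(\mathbf 1[v\le t]-t)\,dt=\frac13+\frac{u^2+v^2}2-\max(u,v).
$$
For $\tau^*$ and $u<v$, the identity permutation, $(1\,4)(2\,3)$, $(2\,3)$ and $(1\,4)$ contribute, in this order,
$$
g_I(u,v)=(1-v)^2+u^2-\Bigl(v(1-u)-\tfrac12(v-u)^2\Bigr)-0=3K(u,v).
$$
Allowing for the factor $\frac14$ in (3), part 1 shows that $\binom m2\kappa_2$ equals $K\otimes K$ for $D$ and $R$, and $36\,K\otimes K$ for $\tau^*$, almost everywhere.

The coefficient of $t\mapsto\mathbf 1[u\le t]-t$ against $\sqrt2\sin(\pi jt)$ is $\sqrt2\cos(\pi ju)/(\pi j)$. By Parseval's identity,
$$
K(u,v)=\sum_{j\ge1}\frac{2\cos(\pi ju)\cos(\pi jv)}{\pi^2j^2}.
$$
So the nonzero eigenvalues of $K\otimes K$ are $1/(\pi^4i^2j^2)$, and the limit theorem applies. ∎

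The identity $g_I=3K$ for $\tau^*$ is known; see [1, 8].
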